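\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{The Bernoulli property for semisimple skew products over an arbitrary base}
\author{Claude}
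\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be any ergodic automorphism of a probability space $X$, let $\Gamma$ be an irreducible lattice in a connected semisimple Lie group $G$ with finite center and no compact factors, and let $A\colon X\to G$ be measurable and log-integrable. We prove that the skew product $f(x,y)=(gx,A(x)y)$ on $X\times G/\Gamma$ splits over $g$ as the product of $g$ and a Bernoulli shift exactly when $A$ has a nonzero Lyapunov exponent. In that case $f$ is Bernoulli if and only if $g$ is. This extends a theorem of Doucette for $PSL_2\R$ and exponentially mixing smooth bases. The same splitting holds for every exponentially mixing, log-integrable cocycle of conservative $C^{1+\alpha}$ diffeomorphisms of a closed manifold. The proof uses no invariant manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A measure preserving system has the \emph{Bernoulli property} if it is isomorphic to the shift on a sequence of independent, identically distributed random variables. This paper is about the passage of this property from a system to its skew products.

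Throughout, $g$ is an ergodic automorphism of a standard probability space $(X,\mu)$, and
\begin{equation}\label{eq:skew}
f(x,y)=(gx,f_x(y))
\end{equation}
is an automorphism of a product $(X\times N,\mu\times\nu)$. We write $f^n(x,y)=(g^nx,f_x^n(y))$. We call $f$ \emph{relatively Bernoulli} if an isomorphism of the form $(x,y)\mapsto(x,\Phi_x(y))$ carries it to $g\times\sigma$, where $\sigma$ is a Bernoulli shift on a finite alphabet. Products and factors of Bernoulli systems are Bernoulli \cite{Orn}, so a relatively Bernoulli skew product is Bernoulli if and only if its base is.

Let $G$ be a connected semisimple Lie group with finite center and no compact factors. Let $\Gamma<G$ be a lattice, not necessarily cocompact, and let $\nu$ be the Haar probability measure on $N=G/\Gamma$. For a measurable map $A\colon X\to G$ with $\log\|\Ad A\|\in L^1(\mu)$, consider
\begin{equation}\label{eq:homog}
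f(x,y)=(gx,A(x)y).
\end{equation}
The Lyapunov exponents of $A$ are those of $\Ad A$. Our main result is this.

\begin{theorem}\label{thm:main}
Suppose that $\Gamma$ is irreducible. The skew product \eqref{eq:homog} is relatively Bernoulli if and only if $A$ has a nonzero Lyapunov exponent. When this holds, $f$ is Bernoulli if and only if $g$ is Bernoulli.
\end{theorem}

The proof makes no use of the algebraic structure beyond a mixing estimate. For a skew product \eqref{eq:skew} whose fiber is a manifold, consider the inequality
\begin{equation}\label{eq:EM}
\left|\int\phi\cdot(\psi\circ f_x^n)\,d\nu-\int\phi\,d\nu\int\psi\,d\nu\right|\le e^{-\eta n}\|\phi\|_{C^s}\|\psi\|_{C^s}.
\end{equation}
When $N$ is closed, we say that $f$ is \emph{fiberwise exponentially mixing} if there are $\eta>0$ and $s\in\N$ such that
\[
\limsup_{n\to\infty}\ \mu\{x:\eqref{eq:EM}\text{ holds for all }\phi,\psi\in C^\infty(N)\}=1 .
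\]
This is implied by quenched exponential mixing with an arbitrary almost surely finite constant $C(x)$.

\begin{theorem}\label{thm:smooth}
Let $N$ be a closed manifold of positive dimension and $\nu$ a probability measure on $N$ with continuous positive density. Let $(f_x)_{x\in X}$ be a measurable family of $\nu$-preserving $C^{1+\alpha}$ diffeomorphisms with $\log^+\|f_x\|_{C^{1+\alpha}}\in L^1(\mu)$. If $f$ is fiberwise exponentially mixing, then it is relatively Bernoulli.
\end{theorem}

\subsection{Historical Background}

Most proofs that a smooth system is Bernoulli descend from the treatment of geodesic flows by Ornstein and Weiss \cite{OW}, in which pieces of unstable manifolds are matched so that their orbits stay together. A center direction that expands, however slowly, obstructs this matching. Dani \cite{Dani} treated homogeneous systems with isometric center. Kanigowski \cite{Kan} removed that restriction for irreducible lattices in semisimple groups, by playing exponential mixing against the slower growth of the center. Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKRH} then proved that every exponentially mixing $C^{1+\alpha}$ diffeomorphism preserving a smooth measure is Bernoulli, and Maldonado \cite{Mal} extended this to SRB measures. When $X$ is a point, Theorems \ref{thm:main} and \ref{thm:smooth} give back the theorems of \cite{Kan} and \cite{DKRH}.

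For skew products, the closest results are the following two.

\begin{theorem}\label{thm:background}
\begin{enumerate}[(a)]
\item \textup{(Doucette \cite{Dou})} Let $G=PSL_2\R$ and let $\Gamma$ be cocompact. Let $g$ be a $C^{1+\alpha}$ diffeomorphism of a closed manifold, exponentially mixing for a smooth measure. If $A$ is $C^{1+\alpha}$ and has a nonzero Lyapunov exponent, then \eqref{eq:homog} is Bernoulli.
\item \textup{(Dong and Qiao \cite{DQ})} Let $g$ be a mixing $C^{1+\alpha}$ Anosov diffeomorphism with a Gibbs measure. Let $f_x$ be the time $\tau(x)$ map of a locally free $C^{1+\alpha}$ action of $\R^k$ on a closed manifold, exponentially mixing for an SRB measure. If $\tau$ is $C^{1+\alpha}$ with nonzero mean and $f$ is ergodic, then $f$ is Bernoulli.
\end{enumerate}
\end{theorem}

The bases in Theorem \ref{thm:background} are Bernoulli. Theorem \ref{thm:main} extends (a) in four directions. The base need only be Bernoulli, which is also necessary. The cocycle need only be measurable and log-integrable. The group can be any $G$ as above, and the lattice need not be cocompact. For example, by Furstenberg's theorem \cite{Fur} it applies to i.i.d.\ cocycles in $SL_d\R$ with a finite logarithmic moment whose support generates a Zariski dense subgroup. Reducible lattices can be handled as well.

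\begin{cor}\label{cor:reducible}
Suppose that $G=G_1\times\dots\times G_k$ and that $\Gamma$ contains $\Gamma_1\times\dots\times\Gamma_k$ with finite index, where each $\Gamma_i<G_i$ is an irreducible lattice. Then \eqref{eq:homog} is relatively Bernoulli if and only if each component $A^{(i)}\colon X\to G_i$ has a nonzero Lyapunov exponent.
\end{cor}

Every lattice has this form when $G$ has trivial center \cite[Theorem 5.22]{Rag}. The next corollary extends Theorem \ref{thm:background}(b), in the case of a smooth fiber measure, to arbitrary bases and to noncommutative groups.

\begin{cor}\label{cor:actions}
Let a connected Lie group $H$ act on $(N,\nu)$, as in Theorem \ref{thm:smooth}, by $\nu$-preserving diffeomorphisms with locally bounded $C^{1+\alpha}$ norms. Let $|a|$ be the distance from $a\in H$ to the identity in a right-invariant Riemannian metric. Assume that for some $C,c,s>0$ the correlations of each $a\in H$ are at most $Ce^{-c|a|}\|\phi\|_{C^s}\|\psi\|_{C^s}$. If $A\colon X\to H$ is measurable, $|A|\in L^1(\mu)$, and $\lim_n\frac1n|A(g^{n-1}x)\cdots A(x)|>0$ almost everywhere, then $(x,y)\mapsto(gx,A(x)y)$ is relatively Bernoulli.
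\end{cor}

Theorem \ref{thm:smooth} also applies to random compositions for which quenched exponential mixing is known, such as those in \cite{DD}.

\subsection{Novelties in this work and future outlook}

The principle that exponential mixing defeats subexponential growth comes from \cite{Kan,DKRH}, and the idea of studying the fiber separately from the base comes from \cite{Dou}. We implement them differently, by perturbing orbits rather than matching unstable manifolds.

Fix $x$ and follow an orbit in the fiber from time $-m$ to time $n$, displacing it by at most $e^{-\delta n}$ at each of the times $0,\dots,n$. Proposition \ref{prop:stability} says that this barely changes the law of its itinerary \emph{in total variation}, uniformly in $m$. Now displace the orbit at random at times $0$ and $t$. Exponential mixing makes the past and the future of the perturbed orbit almost independent, so the same is true without the perturbation.

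The proof of Proposition \ref{prop:stability} is a fixed point argument in a space of sequences, as in the classical shadowing lemma, followed by a determinant estimate. The boundary condition at time $n$ plays the role of the fake center-stable leaves of \cite{DKRH}, and the determinant estimate replaces their absolute continuity. The only input from smooth ergodic theory is the Oseledets theorem with its Lyapunov norms. We conclude with Thouvenot's relative isomorphism theory.

The exponential rate in Theorem \ref{thm:smooth} cannot be replaced by any subexponential one (Remark \ref{rem:sharp}). If all exponents of $A$ vanish, then \eqref{eq:homog} is never relatively Bernoulli, but it may still be Bernoulli. Weakly mixing isometric extensions of Bernoulli shifts are Bernoulli \cite{Rud78}, whereas diagonal cocycles of zero mean give non-Bernoulli examples \cite{Rud88,DDKN}. We do not classify the zero exponent case. Nor do we treat groups with compact factors, or the singular SRB measures allowed in \cite{Mal,DQ}.

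\subsection{Outline of Paper}

Section \ref{sec:base} states a version of our theorems for fibers that are open subsets of $\R^d$, and Section \ref{sec:fiber} puts both kinds of fiber into that form. Section \ref{sec:ergodic} proves ergodicity, and Section \ref{sec:cocycle} collects facts about the derivative cocycle. The main step, stability of itineraries, is in Section \ref{sec:stability}. Section \ref{sec:indep} combines it with mixing, and Section \ref{sec:proof} completes the proofs. Appendix \ref{app} deals with bases of infinite entropy.

\section{The base dynamics and the local model}\label{sec:base}

We assume nothing about $g$ except ergodicity. A measurable function $L\ge1$ on $X\times N$ is \emph{tempered} if $\frac1{|k|}\log L(f^kz)\to0$ as $k\to\pm\infty$ for almost every $z$. By the ergodic and recurrence theorems, this holds whenever $\log L\circ f-\log L$ is integrable. In particular it holds if $\log L$ is integrable. Products of tempered functions are tempered.

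In the \emph{local model} the fiber is an open set $U\subset\R^d$, $d\ge1$, and $\nu=\rho(y)\,dy$ is a probability measure with $\rho$ continuous and positive. The map $(x,y)\mapsto f_x(y)\in U$ is Borel and everywhere defined, and $f$ is an automorphism of $\mu\times\nu$ modulo null sets.

\begin{definition}\label{def:adm}
Such an $f$ is \emph{admissible} if there are $\alpha\in(0,1]$ and a tempered function $L$ with the following properties. For almost every $z=(x,y)$, the ball $B(y,1/L(z))$ lies in $U$, the map $f_x$ is $C^1$ on this ball, and
\begin{equation}\label{eq:holder}
\|Df_x(y')-Df_x(y)\|\le L(z)|y'-y|^\alpha\qquad\text{for }y'\in B(y,1/L(z)).
\end{equation}
Moreover $D(z):=Df_x(y)$ is invertible, and $\log\|D^{\pm1}\|\in L^1(\mu\times\nu)$.
\end{definition}

In the local model, $f$ is \emph{fiberwise exponentially mixing} if for every compact $K\subset U$ there are $\eta>0$ and $s\in\N$ such that $\limsup_n\mu(X_n(K))=1$. Here $X_n(K)$ is the set of $x$ for which \eqref{eq:EM} holds for all smooth $\phi,\psi$ supported in $K$.

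\begin{theorem}\label{thm:local}
An admissible, fiberwise exponentially mixing skew product is relatively Bernoulli.
\end{theorem}

For a finite partition $\cP$ of the fiber and $I\subset\Z$ finite, put $\cP_x^I=\bigvee_{k\in I}(f_x^k)^{-1}\cP$. We identify its atoms with \emph{names}, that is, with words in $\cP^I$. The relative entropy is
\[
h(f|g)=\sup_{\cP}h(f,\cP|g),\qquad h(f,\cP|g)=\lim_{n\to\infty}\frac1n\int H_\nu\big(\cP_x^{[0,n)}\big)\,d\mu(x).
\]
For probability vectors we write $\dTV(p,p')=1-\sum_i\min(p_i,p_i')$.

A partition of $U$ is \emph{regular} if it is generated by finitely many closed balls contained in $U$. There is an increasing sequence of regular partitions generating the Borel sets, and such a sequence suffices to compute $h(f|g)$. If $\cP$ is regular, then $\log^+(1/\dist(y,\partial\cP))\in L^1(\nu)$. So whenever a regular partition is fixed, we enlarge $L$ to arrange that
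\begin{equation}\label{eq:atom}
B(y,1/L(z))\text{ lies in a single atom of }\cP .
\end{equation}

\section{Geometry of the Fiber $N$}\label{sec:fiber}

\begin{lemma}\label{lem:charts}
Let $f$ be given by \eqref{eq:homog} for any lattice $\Gamma$, or let $N$, $\nu$ and $(f_x)$ be as in Theorem \ref{thm:smooth}, with no mixing assumption. There is a diffeomorphism $\kappa$ from an open subset of $N$ of full measure onto an open set $U\subset\R^d$, with $\|D\kappa^{\pm1}\|$ bounded, that conjugates $f$ to an admissible skew product.
\end{lemma}

\begin{proof}
In the setting of Theorem \ref{thm:smooth}, fix a Riemannian metric and put $\iota\equiv1$. For $N=G/\Gamma$, use the metric induced by a right-invariant Riemannian metric on $G$, and put
\[
\iota(y)=\min\big\{1,\ \inf\{d_G(b,e):b\ne e,\ by=y\}\big\}>0 .
\]
Balls in $N$ of radius at most $\iota(y)/2$ about $y$ are isometric copies of balls in $G$. Since $d_G(aba^{-1},e)\le\|\Ad a\|\,d_G(b,e)$, we have
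\begin{equation}\label{eq:iota}
\|\Ad a^{-1}\|^{-1}\le\iota(ay)/\iota(y)\le\|\Ad a\| .
\end{equation}
Also $\|\Ad a^{-1}\|\le\|\Ad a\|^{d-1}$, because $\det\Ad a=1$. Hence $1/\iota$ is tempered.

In both cases we can fix a small $c>0$ such that $\iota$ varies by a factor of at most $2$ over distances at most $10c$, and such that normal coordinates on the balls $B(y,10c\,\iota(y))$ are $2$-bi-Lipschitz. Choose a maximal family of disjoint balls $B(y_i,r_i)$ with $r_i=c\,\iota(y_i)$. By maximality the balls $B_i=B(y_i,3r_i)$ cover $N$. On each of the disjoint open sets $N_i=B_i\setminus\bigcup_{j<i}\overline{B_j}$, let $\kappa$ be the normal coordinates at $y_i$, translated so that the images are disjoint.

Put $r(y)=\min\{c\,\iota(y),\dist(y,\bigcup_i\partial B_i)\}$. The ball $B(y,r(y))$ lies in a single $N_i$. If $0<u\le1$ and $r(y)<uc\,\iota(y)$, then $y$ is within $2ur_i$ of some $\partial B_i$. This shell has measure at most $Cu\,\nu(B(y_i,r_i))$. Summing over $i$ gives $\nu\{r<uc\,\iota\}\le Cu$. So $\log(\iota/r)$ is integrable and $1/r$ is tempered.

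Let $\|f_x\|$ denote $\max\{1,\|f_x\|_{C^{1+\alpha}}\}$ in the first case. In the second, let it denote $\|\Ad A(x)\|$, and take $\alpha=1$. The map $f_x$ sends the ball about $y$ of radius $r(y)r(f_xy)/(C\|f_x\|)$ into $B(f_xy,r(f_xy))$. On that ball, in the coordinates $\kappa$, its derivative has norm at most $C\|f_x\|$ and $\alpha$-H\"older constant at most $C\|f_x\|^2$. In the homogeneous case this follows from $a\exp(w)y=\exp(\Ad(a)w)ay$, since the transitions between the charts $w\mapsto\exp(w)y$ and normal coordinates have uniformly bounded derivatives. Thus
\[
L(x,y)=\frac{C\|f_x\|^2}{r(y)\,r(f_xy)}
\]
is tempered and satisfies Definition \ref{def:adm}. As $f_x$ preserves $\nu$, the determinant of $D$ is bounded away from zero. Hence $\|D^{-1}\|\le C\|D\|^{d-1}$, and $\log\|D^{\pm1}\|$ is integrable. On the null set where $\kappa f_x\kappa^{-1}$ is undefined, we set it equal to a fixed point of $U$.
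\end{proof}

A compact subset of $U$ meets finitely many of the sets $\kappa(N_i)$. So for functions supported in it, the $C^s$ norms on $U$ and on $N$ are equivalent.

We will also use exponential decay of matrix coefficients, in the following form. It combines the strong spectral gap, for which see \cite[Introduction]{KS}, with the estimates of \cite[Section 3]{KM}. The norms are defined using right-invariant vector fields.

\begin{theorem}\label{thm:decay}
If $\Gamma$ is irreducible, there are $C,c>0$ and $s\in\N$ such that for all $a\in G$ and $\phi,\psi\in C_c^\infty(G/\Gamma)$,
\[
\left|\int\phi(y)\psi(ay)\,d\nu-\int\phi\,d\nu\int\psi\,d\nu\right|\le C\|\Ad a\|^{-c}\|\phi\|_{C^s}\|\psi\|_{C^s}.
\]
\end{theorem}

\section{Ergodicity of $f$}\label{sec:ergodic}

From here through Section \ref{sec:indep} we work in the local model.

\begin{prop}\label{prop:ergodic}
If $f$ is fiberwise exponentially mixing, then it is ergodic.
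\end{prop}

\begin{proof}
Let $\Pi$ be conditional expectation onto $X$, and let $F_0\in L^2(\mu\times\nu)$ be invariant. Then $\Pi F_0$ is $g$-invariant, hence constant, and we may assume $\Pi F_0=0$. Approximate $F_0$ in $L^2$ by a finite sum $F=\sum a_i(x)\phi_i(y)$, with $a_i$ bounded and $\phi_i\in C_c^\infty(U)$. By \eqref{eq:EM},
\[
\langle F,F\circ f^n\rangle-\langle\Pi F,(\Pi F)\circ g^n\rangle\to0
\]
along a subsequence. The first term is close to $\|F_0\|^2$ and the second is close to $0$, uniformly in $n$. Hence $F_0=0$.
\end{proof}

\section{The derivative cocycle}\label{sec:cocycle}

In this section and the next, $f$ is admissible and ergodic, and $\cP$ is a fixed regular partition. We restrict $z$ to an invariant set of full measure on which $f$ is bijective and all almost everywhere statements hold.

\subsection{Lyapunov norms}

Let $\R^d=\bigoplus_iE_i(z)$ be the Oseledets splitting of the cocycle $D$, with exponents $\chi_i$. Let $E^u(z)$ be the sum of the $E_i(z)$ with $\chi_i>0$, and $E^{cs}(z)$ the sum of the others. Write $w=w^u+w^{cs}$ accordingly. Let $\lambda$ be the smallest positive exponent, or $\lambda=1$ if there is none.

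We use the standard Lyapunov norms \cite[Section 3.5]{BP}. For each $\gamma>0$ there are a measurable family of norms $|\cdot|_z$ and a tempered function $C_\gamma$ such that $|w|_z$ is the maximum of the norms of the Oseledets components of $w$, and
\begin{equation}\label{eq:lyap}
|w|\le|w|_z\le C_\gamma(z)|w|,\qquad
e^{\chi_i-\gamma}|w|_z\le|D(z)w|_{fz}\le e^{\chi_i+\gamma}|w|_z\quad\text{for }w\in E_i(z).
\end{equation}

\subsection{Pesin Sets}

By Fubini's theorem, we can fix linear maps $P^u\colon\R^d\to\R^{\dim E^u}$ and $P^{cs}\colon\R^d\to\R^{\dim E^{cs}}$ whose restrictions to $E^u(z)$ and to $E^{cs}(z)$, respectively, are invertible for almost every $z$. Fix also an exhaustion of $U$ by compact sets $K_\ell$. Let $\Lambda_\gamma^\ell$ be the set of $z=(x,y)$ such that
\begin{enumerate}[(P1)]
\item $L(f^kz)\le\ell e^{\gamma|k|}$ and $C_\gamma(f^kz)\le\ell e^{\gamma|k|}$ for all $k\in\Z$;
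\item $|w^{cs}|_z\le\ell|w^u|_z$ for $w\in\ker P^{cs}$, and $|w^u|_z\le\ell|w^{cs}|_z$ for $w\in\ker P^u$;
\item $y\in K_\ell$.
\end{enumerate}
For fixed $\gamma$, these sets increase with $\ell$ to a set of full measure.

\subsection{Entropy}

The following crude form of Ruelle's inequality is enough for us.

\begin{lemma}\label{lem:entropy}
Let $\chi^+=\max\{0,\max_i\chi_i\}$. Then $h(f|g)\le d\chi^+$.
\end{lemma}

\begin{proof}
Fix $\gamma>0$ and a typical $z=(x,y)$, and write $z_k=f^kz=(g^kx,y_k)$. For large $n$ we have $L(z_k),C_\gamma(z_k)\le e^{\gamma n}$ for $0\le k\le n$. Suppose $0\le k<n$ and $|w|_{z_k}\le e^{-3\gamma n/\alpha}$. Then $y_k+w$ and $y_k$ lie in the same atom of $\cP$ by \eqref{eq:atom}. By \eqref{eq:holder} and \eqref{eq:lyap},
\[
|f_{g^kx}(y_k+w)-y_{k+1}|_{z_{k+1}}\le\big(e^{\chi^++\gamma}+e^{-\gamma n}\big)|w|_{z_k}\le e^{\chi^++2\gamma}|w|_{z_k}
\]
for large $n$. By induction, the atom of $\cP_x^{[0,n)}$ containing $y$ contains the ball about $y$ of radius $e^{-n(\chi^++6\gamma/\alpha)}$. The relative Shannon--McMillan--Breiman theorem \cite{Bog} gives $h(f,\cP|g)\le d(\chi^++6\gamma/\alpha)$. Both $\gamma$ and the regular partition $\cP$ were arbitrary.
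\end{proof}

\section{Stability of names}\label{sec:stability}

Fix $x\in X$ and integers $m,n\ge1$, and write $f_k=f_{g^kx}$. A \emph{perturbation} is a sequence $v=(v_k)_{-m<k\le n}$ in $\R^d$ with $v_k=0$ for $k<0$. The \emph{$v$-orbit} of $y\in U$ is defined by
\[
y^v_{-m}=y,\qquad y^v_{k+1}=f_k(y^v_k)+v_{k+1}\quad(-m\le k<n).
\]
Its name lists the atoms of $\cP$ that contain $y^v_{-m},\dots,y_n^v$. If the $v$-orbit leaves $U$, we use an extra symbol from that time on. Let $p_x^v$ be the law of the name when $y$ has law $\nu$.

\begin{prop}\label{prop:stability}
For all $\delta>0$ and $0<\e<1$ there is $n_0$ with the following property. For every $n\ge n_0$ and every $m\ge1$ there is a set $X'\subset X$ with $\mu(X')>1-\e$ such that
\[
\dTV(p^v_x,p^0_x)<\e\qquad\text{whenever }x\in X'\text{ and }\max_k|v_k|\le e^{-\delta n}.
\]
\end{prop}

\begin{proof}
Put
\[
\theta=\min\{\delta/8,\lambda/2\},\qquad\gamma=\alpha\theta/4,\qquad q=e^{\gamma-\theta}<1,
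\]
and choose $\ell$ with $(\mu\times\nu)(\Lambda^\ell_\gamma)>1-\e^2/6$. For $y\in U$ write $y_k=y_k^0$ and $z_k=(g^kx,y_k)$. Let $Y_x$ be the set of $y$ for which $z_{-m}$, $z_0$ and $z_n$ all lie in $\Lambda_\gamma^\ell$. Let $X'=\{x:\nu(Y_x)>1-\e/2\}$. By invariance of $\mu\times\nu$ and Markov's inequality, $\mu(X')>1-\e$.

Fix $x\in X'$ and $v$. We will construct an injective, almost measure preserving map $\Theta\colon Y_x\to U$ such that the $v$-orbit of $\Theta(y)$ has the same name as the true orbit of $y$. Below, the constants and the meaning of ``$n$ large'' do not depend on $m$, $x$, $v$ or $y$.

\medskip
\textit{Step 1: the linear problem.}
Fix $y\in Y_x$ and write $D_k=D(z_k)$. At time $k$ we use the weighted norm $|w|_k=e^{-\theta k}|w|_{z_k}$. By (P1),
\begin{equation}\label{eq:compare}
e^{-\theta k}|w|\le|w|_k\le\ell e^{\gamma|k|-\theta k}|w| .
\end{equation}
By \eqref{eq:lyap} and $2\theta\le\lambda$,
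\begin{equation}\label{eq:dichotomy}
|D_kw|_{k+1}\le q|w|_k\quad\text{on }E^{cs}(z_k),\qquad|w|_k\le q|D_kw|_{k+1}\quad\text{on }E^u(z_k).
\end{equation}
Consider the spaces of sequences in $\R^d$
\[
W=\{(w_k)_{-m\le k\le n}:P^{cs}w_{-m}=0,\ P^uw_n=0\},\qquad V=\{(\xi_k)_{-m<k\le n}\},
\]
each with the norm $\|w\|=\max_k|w_k|_k$. The norm depends on $y$, but the space $W$ does not. Define $\cL\colon W\to V$ by $(\cL w)_{k+1}=w_{k+1}-D_kw_k$. We claim that if $\ell q^n\le\frac12$, then $\cL$ is invertible and
\begin{equation}\label{eq:inverse}
\|\cL^{-1}\|\le M:=\frac{2\ell+1}{1-q}.
\end{equation}

For $w\in W$, put $s_k=|w_k^{cs}|_k$, $u_k=|w_k^u|_k$ and $E=\|\cL w\|/(1-q)$. By \eqref{eq:dichotomy}, $s_{k+1}\le qs_k+\|\cL w\|$ and $u_k\le qu_{k+1}+\|\cL w\|$. Therefore
\[
s_k\le q^{k+m}s_{-m}+E,\qquad u_k\le q^{n-k}u_n+E .
\]
Property (P2) at the two endpoints gives
\[
s_{-m}\le\ell u_{-m}\le\tfrac12u_n+\ell E,\qquad u_n\le\ell s_n\le\tfrac12s_{-m}+\ell E .
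\]
So $s_{-m},u_n\le2\ell E$, and $\|w\|\le(2\ell+1)E$. Since $\dim W=\dim V=d(m+n)$, the claim follows.

\medskip
\textit{Step 2: the nonlinear problem.}
Consider the convex open subset of $W$
\[
\Omega=\{w\in W:|w_k|<3e^{-\delta n/4}e^{-\theta|k|}\text{ for all }k\},
\]
which again does not depend on $y$. For $n$ large and $w\in\Omega$, (P1) gives $|w_k|<1/L(z_k)$. So $y_k+w_k$ lies in the same atom of $\cP$ as $y_k$, and we can define a $C^1$ map $R\colon\Omega\to V$ by
\[
R(w)_{k+1}=f_k(y_k+w_k)-f_k(y_k)-D_kw_k .
\]
The sequence $(y_k+w_k)$ is a $v$-orbit if and only if
\begin{equation}\label{eq:fixed}
w=\cL^{-1}\big(v+R(w)\big).
\end{equation}

We have $DR(w)=\sum_kS_k$, where $S_k$ sends $\xi\in W$ to the sequence whose only nonzero entry is $(Df_k(y_k+w_k)-D_k)\xi_k$, in position $k+1$. Each $S_k$ has rank at most $d$. By \eqref{eq:holder}, (P1) and \eqref{eq:compare}, and since $\alpha\theta=4\gamma$,
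\[
\|S_k\|\le\ell^2e^{2\gamma|k|}|w_k|^\alpha\le3\ell^2e^{-\alpha\delta n/4}e^{-2\gamma|k|}.
\]
This is summable over $k\in\Z$. Hence, uniformly in $m$ and in $w\in\Omega$,
\begin{equation}\label{eq:small}
\sum_k\|\cL^{-1}S_k\|\le b_n:=Ce^{-\alpha\delta n/4}.
\end{equation}
Take $n$ so large that $b_n\le\frac12$. The right side of \eqref{eq:fixed} is then $\frac12$-Lipschitz on $\Omega$. So \emph{for each perturbation, including $v=0$, equation \eqref{eq:fixed} has at most one solution in $\Omega$.}

For existence, consider the closed ball $\|w\|\le e^{-\delta n/2}$ in $W$. Since $\theta\le\delta/8$, its elements satisfy
\begin{equation}\label{eq:size}
|w_k|\le e^{-\delta n/2}e^{\theta k}\le e^{-\delta n/4}e^{-\theta|k|}\qquad(-m\le k\le n),
\end{equation}
so the ball lies in $\Omega$. We have $R(0)=0$. Also $\|v\|\le\ell e^{-\delta n}$ by \eqref{eq:compare}, because $v$ vanishes at negative times. So for $n$ large the right side of \eqref{eq:fixed} maps the ball into itself, and it has a fixed point $w=w(y)$ there.

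Define $\Theta(y)=y+w_{-m}$. The $v$-orbit of $\Theta(y)$ is $(y_k+w_k)$, and it has the same name as $(y_k)$.

\medskip
\textit{Step 3: $\Theta$ is injective.}
Suppose that $\Theta(y)=\Theta(\tilde y)$ with $y,\tilde y\in Y_x$, and let $w,\tilde w$ be the corresponding solutions. The two $v$-orbits coincide, so $\tilde y_k=y_k+(w-\tilde w)_k$ for all $k$. By \eqref{eq:size}, $w-\tilde w\in\Omega$. As $(\tilde y_k)$ is a true orbit, $w-\tilde w$ solves \eqref{eq:fixed} for the point $y$ and the perturbation $0$. So does the zero sequence. By uniqueness $w=\tilde w$, and therefore $y=\tilde y$.

\medskip
\textit{Step 4: the Jacobian of $\Theta$.}
Define $\Psi_v(y')=(P^{cs}y',P^u(y')^v_n)\in\R^d$. The map $\Psi_0$ is $C^1$ near $y$, and $\Psi_v$ is $C^1$ near $\Theta(y)$. The condition $w\in W$ says that $\Psi_v(\Theta(y))=\Psi_0(y)$.

For matrices $B=(B_k)_{-m\le k<n}$, define $\cL_B\colon W\to V$ by $(\cL_B\xi)_{k+1}=\xi_{k+1}-B_k\xi_k$. Fix bases of $W$ and $V$. We claim that, with $c>0$ independent of $B$,
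\begin{equation}\label{eq:det}
\big|\det(P^{cs},\,P^uB_{n-1}\cdots B_{-m})\big|=c\,|\det\cL_B| .
\end{equation}
To see this, consider the linear map on $(\R^d)^{m+n+1}$ given by
\[
\xi\mapsto\big(P^{cs}\xi_{-m},\,P^u\xi_n,\,(\xi_{k+1}-B_k\xi_k)_k\big).
\]
In the unimodular coordinates $\big(\xi_{-m},(\xi_{k+1}-B_k\xi_k)_k\big)$ on its domain, it is block triangular, and the absolute value of its determinant is the left side of \eqref{eq:det}. It is also block triangular with respect to $W$ and a fixed complement of $W$. This gives the right side.

Apply \eqref{eq:det} with $B_k=D_k$, for which $\cL_B=\cL$, and with $B_k=Df_k(y_k+w_k)$, for which $\cL_B=\cL-DR(w)$. We find that $D\Psi_0(y)$ is invertible and that
\[
\frac{|\det D\Psi_v(\Theta(y))|}{|\det D\Psi_0(y)|}=|\det(I-T)|,\qquad T=\cL^{-1}DR(w)=\sum_k\cL^{-1}S_k .
\]
The trace of an operator of rank at most $d$ is bounded by $d$ times its norm. So \eqref{eq:small} gives
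\[
|\tr T^j|\le\sum_k|\tr(T^{j-1}\cL^{-1}S_k)|\le d\,b_n^j,\qquad
|\log\det(I-T)|\le\sum_{j\ge1}\frac{|\tr T^j|}{j}\le2d\,b_n .
\]

In particular, there is a local $C^1$ diffeomorphism $\varphi=\Psi_v^{-1}\circ\Psi_0$ with $\varphi(y)=\Theta(y)$. For $\tilde y\in Y_x$ near $y$, the sequence $(\varphi(\tilde y)^v_k-\tilde y_k)_k$ lies in $W$ and is close to $w$, so it lies in $\Omega$. It solves \eqref{eq:fixed} for $\tilde y$, so $\Theta(\tilde y)=\varphi(\tilde y)$ by uniqueness. Thus $\Theta$ is locally the restriction of a $C^1$ diffeomorphism whose Jacobian at points of $Y_x$ lies in $[e^{-2db_n},e^{2db_n}]$.

\medskip
\textit{Step 5: conclusion.}
We have $Y_x\subset K_\ell$ and $|\Theta(y)-y|\le e^{-\delta n/4}$. So $\rho(\Theta(y))/\rho(y)\to1$ uniformly as $n\to\infty$. By Steps 3 and 4 and the change of variables formula, for $n$ large and every Borel set $Y\subset Y_x$,
\[
\nu(\Theta(Y))\ge(1-\e/2)\,\nu(Y).
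\]
Apply this to the set $Y$ of points of $Y_x$ whose true orbit has a given name. Both $p^0_x$ and $p^v_x$ give that name mass at least $(1-\e/2)\nu(Y)$. Summing over names yields $1-\dTV(p^v_x,p^0_x)\ge(1-\e/2)\nu(Y_x)>1-\e$.
\end{proof}

\section{Independence of the past and the future}\label{sec:indep}

For $m\ge1$ and $1\le t\le n$, let $\beta_x(m,t,n)$ be the total variation distance between the joint law under $\nu$ of the names $\cP_x^{[-m,0)}$ and $\cP_x^{[t,n]}$, and the product of their laws.

\begin{prop}\label{prop:indep}
Let $f$ be admissible and fiberwise exponentially mixing, and let $\cP$ be regular. Then for every $J\in\N$,
\[
\liminf_{t\to\infty}\ \sup_{m\ge1}\int\beta_x(m,t,Jt)\,d\mu(x)=0 .
\]
\end{prop}

\begin{proof}
Fix $0<\e<1$. Choose a compact set $K\subset U$ with $\nu(K)>1-\e$ and a compact neighborhood $K'\subset U$ of $K$. Let $\eta,s$ be the mixing constants of $K'$. Take $t$ large with $\mu(X_t(K'))>1-\e$, and set
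\[
n=Jt,\qquad\delta=\frac{\eta}{4J(d+s)},\qquad r=e^{-\delta n}.
\]
By Proposition \ref{prop:ergodic}, $f$ is ergodic, so Proposition \ref{prop:stability} applies. Given $m$, let $X'$ be the set it provides, and fix $x\in X'\cap X_t(K')$.

Let $\omega$ be a smooth probability density supported in the unit ball, and put $\omega_r=r^{-d}\omega(\cdot/r)$. Then $\|\omega_r\|_{C^s}\le Ce^{\eta t/4}$. Choose $y$ with law $\nu$ and, independently, $v_0$ and $v_t$ with density $\omega_r$. Set all other $v_k$ equal to $0$. Let $\pi$ be the joint law of the names of the $v$-orbit of $y$ on $[-m,0)$ and on $[t,n]$. Averaging Proposition \ref{prop:stability} over $v$ shows that $\pi$ is within $\e$ of the corresponding joint law for true orbits.

Let $a=y^0_0$ be the unperturbed position at time $0$, which has law $\nu$. Let $b=y_t^v=f_x^t(a+v_0)+v_t$. On $K\times K$ the pair $(a,b)$ has density
\[
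p(a,b)=\rho(a)\int\omega_r(u-a)\,\omega_r(b-f_x^tu)\,du .
\]
Apply \eqref{eq:EM} to $\phi=\omega_r(\cdot-a)$ and $\psi=\omega_r(b-\cdot)$. As $t\to\infty$, uniformly in $x$ and in $a,b\in K$,
\[
\int\omega_r(u-a)\,\omega_r(b-f_x^tu)\,\rho(u)\,du=\int\phi\,d\nu\int\psi\,d\nu+O(e^{-\eta t/2})=\rho(a)\rho(b)+o(1).
\]
The density $\rho$ is uniformly continuous and bounded below on $K'$, so $\rho(u)/\rho(a)\to1$ on the support of $\phi$. Hence for large $t$,
\[
p(a,b)\ge(1-\e)\rho(a)\rho(b)\qquad\text{on }K\times K .
\]

Almost surely, the name on $[-m,0)$ is the atom $P\in\cP_x^{[-m,0)}$ containing $a$. When $a,b\in K$, the name on $[t,n]$ is the atom $F\in\cP_{g^tx}^{[0,n-t]}$ containing $b$. Therefore
\[
\pi(P,F)\ge(1-\e)\,\nu(P\cap K)\,\nu(F\cap K).
\]
For true orbits these two names have probabilities $\nu(P)$ and $\nu(F)$. So $\pi$ is within $1-(1-\e)^3\le3\e$ of the product of the true laws. This gives $\beta_x(m,t,n)\le4\e$ on $X'\cap X_t(K')$. Thus $\int\beta_x(m,t,n)\,d\mu\le6\e$ for every $m$.
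\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\subsection{Relatively Very Weak Bernoulli Partitions}

For two laws on words of the same length, $\bar d$ denotes the least expected normalized Hamming distance over all couplings. It is convex and bounded by $\dTV$. For a finite partition $\cP$ of the fiber, put
\[
\Delta_{m,n}(x)=\sum_{P\in\cP_x^{[-m,0)}}\nu(P)\ \bar d\Big(\law\big(\cP_x^{[0,n)}\,\big|\,P\big),\ \law\big(\cP_x^{[0,n)}\big)\Big).
\]
By convexity this is nondecreasing in $m$. We say that $\cP$ is \emph{relatively very weak Bernoulli} if
\[
\inf_n\sup_m\int\Delta_{m,n}\,d\mu=0 .
\]

\begin{theorem}[Thouvenot]\label{thm:Thouvenot}
Let $f$ be an ergodic skew product over $g$ with $h(f|g)<\infty$. Suppose that some increasing sequence of finite partitions generating the $\sigma$-algebra of the fiber consists of relatively very weak Bernoulli partitions. Then $f$ is relatively Bernoulli.
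\end{theorem}

When $g$ has finite entropy, this is the relative very weak Bernoulli criterion \cite{Th2,Kie} combined with the theorem on increasing limits \cite[Proposition 7]{Th1}. See \cite[Sections 1 and 2]{AGTW} for this formulation. The definition given there agrees with ours by martingale convergence and Markov's inequality. We reduce the case of infinite entropy to this one in Appendix \ref{app}.

\subsection{Proofs of Theorems \ref{thm:local}, \ref{thm:smooth} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Proposition \ref{prop:ergodic} and Lemma \ref{lem:entropy}, $f$ is ergodic and $h(f|g)<\infty$. Let $\cP$ be regular. Coupling the names optimally on $[t,n)$, and extending the coupling arbitrarily to $[0,t)$, gives
\[
\Delta_{m,n}(x)\le t/n+\beta_x(m,t,n).
\]
Take $n=Jt$. Proposition \ref{prop:indep} gives $\inf_n\sup_m\int\Delta_{m,n}\,d\mu\le1/J$ for every $J$. So every regular partition is relatively very weak Bernoulli, and Theorem \ref{thm:Thouvenot} applies.
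\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Lemma \ref{lem:charts} conjugates $f$ to an admissible skew product. It is fiberwise exponentially mixing, since on each compact subset of $U$ the constant comparing the $C^s$ norms can be absorbed by halving $\eta$. Apply Theorem \ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pass to the local model by Lemma \ref{lem:charts}. In a right-invariant frame the derivative of $y\mapsto ay$ is $\Ad a$, so $D$ has the same exponents as $A$. They sum to zero. Hence some exponent is nonzero exactly when the top exponent $\chi$ is positive.

Suppose that $\chi>0$, and put $A_n(x)=A(g^{n-1}x)\cdots A(x)$. Then $\|\Ad A_n(x)\|\ge e^{\chi n/2}$ on sets whose measure tends to $1$. By Theorem \ref{thm:decay}, $f$ is fiberwise exponentially mixing with $\eta=c\chi/4$. By Theorem \ref{thm:local} it is relatively Bernoulli.

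Conversely, suppose that $f$ is isomorphic over $g$ to $g\times\sigma$. Then $f$ is ergodic. The shift $\sigma$ is nontrivial because $\nu$ has no atoms, so $h(f|g)=h(\sigma)>0$. Lemma \ref{lem:entropy} gives $\chi>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reducible}]
Lift $\phi$ and $\psi$ to the finite cover $\prod G_i/\Gamma_i$, and apply Theorem \ref{thm:decay} one variable at a time. This bounds the correlations of $a=(a_1,\dots,a_k)$ by $C\sum_i\|\Ad a_i\|^{-c}\|\phi\|_{C^s}\|\psi\|_{C^s}$. If every $A^{(i)}$ has a nonzero exponent, we conclude as above.

Conversely, suppose that $f$ is relatively Bernoulli. The projection $\Gamma_i'$ of $\Gamma$ to $G_i$ is a lattice, and the skew product defined by $A^{(i)}$ on $X\times G_i/\Gamma_i'$ is a factor of $f$ properly extending $g$. Every such factor of $g\times\sigma$ has positive entropy relative to $g$, because $\sigma$ is a $K$-automorphism. By Lemma \ref{lem:entropy}, $A^{(i)}$ has a positive exponent.
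\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:actions}]
Each $a\in H$ is a product of at most $|a|+1$ elements of the closed unit ball, so it acts with $C^{1+\alpha}$ norm at most $Ce^{C|a|}$. This gives the integrability required in Theorem \ref{thm:smooth}. The linear growth of $|A(g^{n-1}x)\cdots A(x)|$ gives fiberwise exponential mixing.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:smooth} becomes false if $e^{-\eta n}$ in \eqref{eq:EM} is replaced by $e^{-a_n}$, for any sequence $a_n\to\infty$ with $a_n=o(n)$. Choose a convex sequence $c_n\downarrow0$ with $c_n\ge a_n/n$. By P\'olya's criterion it is the covariance of a centered stationary Gaussian process $(\tau\circ g^k)_k$, which is ergodic since $c_n\to0$. The sum $\tau_n=\sum_{k=0}^{n-1}\tau\circ g^k$ has variance at least $n^2c_n\ge na_n$. So $|\tau_n|/a_n\to\infty$ in probability. Let $A=\diag(e^\tau,e^{-\tau})$ act on a compact quotient of $SL_2\R$. By Theorem \ref{thm:decay}, the bound with $e^{-a_n}$ holds on sets of measure tending to $1$. But the exponents of $A$ vanish, so $f$ is not relatively Bernoulli.
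\end{remark}

\appendix
\section{Bases of infinite entropy}\label{app}

We prove Theorem \ref{thm:Thouvenot} when $h(g)=\infty$ by changing the base to a zero entropy map with the same orbits. This device is used in \cite{RW,DP} and in \cite[Section 4]{AGTW}. The coupling below follows Marton \cite{Mar}.

Since $g$ is aperiodic, Dye's theorem \cite{Dye} provides an automorphism $g'x=g^{c(x)}x$ that has the same orbits as $g$ and is isomorphic to an odometer. Put $f'(x,y)=f^{c(x)}(x,y)$. Then $f'$ has the same orbits as $f$, so it is ergodic. Moreover $h(f'|g')=h(f|g)$ by the theorem of Rudolph and Weiss \cite{RW} on orbit changes that are measurable over the base.

\begin{lemma}\label{lem:orbit}
If $\cP$ is relatively very weak Bernoulli for $f$, then it is so for $f'$.
\end{lemma}

\begin{proof}
Given $\e>0$, choose $n$ such that $\Delta=\sup_m\Delta_{m,n}$ has integral less than $\e$. By Rokhlin's lemma there is a set $B$ such that $B,gB,\dots,g^{n-1}B$ are disjoint and $n\mu(B)>1-\e$. Replacing $B$ by one of these translates, we may assume that $\int_B\Delta\,d\mu<\e/n$.

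For $S\in\N$ and $x\in X$, let $F\subset\Z$ be the set of $k$ with $g^kx\in\{x,g'x,\dots,g'^{S-1}x\}$. Let $I_i=[k_i,k_i+n)$, $1\le i\le p$, be the intervals of length $n$ in $F$ with $g^{k_i}x\in B$, listed from left to right. They are disjoint. For each $x'\in B$, the points $x',\dots,g^{n-1}x'$ lie within a finite number of $g'$-steps of $x'$. Since $g'$ preserves $\mu$, it follows that for large $S$,
\begin{equation}\label{eq:tiling}
\int np\,d\mu>(1-\e)S,\qquad\int\sum_{i}\Delta(g^{k_i}x)\,d\mu\le S\int_B\Delta\,d\mu<\frac{\e S}{n}.
\end{equation}

Fix $x$ and $m$. As random variables on $(N,\nu)$, let $\xi_i$ be the $f$-name on $I_i$, and let $\zeta$ be the $f'$-name on $[-m,0)$. Let $\mathcal I(x)$ be the mutual information between $\zeta$ and the $f'$-name on $[0,S)$. Its integral is at most the average entropy of the latter name minus $S\,h(f',\cP|g')$. So $\int\mathcal I\,d\mu=o(S)$, uniformly in $m$.

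Write $\xi_{<i}=(\xi_1,\dots,\xi_{i-1})$. By convexity of $\bar d$,
\[
\mathbb E\,\bar d\big(\law(\xi_i|\xi_{<i}),\law(\xi_i)\big)\le\Delta(g^{k_i}x).
\]
By Pinsker's inequality, the chain rule for information and the Cauchy--Schwarz inequality,
\[
\sum_i\mathbb E\,\dTV\big(\law(\xi_i|\xi_{<i},\zeta),\law(\xi_i|\xi_{<i})\big)\le\sqrt{p\,\mathcal I(x)} .
\]
Couple each of $\law(\xi_1,\dots,\xi_p)$ and $\law(\xi_1,\dots,\xi_p\,|\,\zeta)$ to the product $\bigotimes_i\law(\xi_i)$, one block at a time. The $f'$-name on $[0,S)$ is the $f$-name on $F$, rearranged in a way that depends only on $x$. So the quantity $\Delta'_{m,S}$ associated with $f'$ satisfies
\[
S\,\Delta'_{m,S}(x)\le(S-np)+2n\sum_i\Delta(g^{k_i}x)+n\sqrt{p\,\mathcal I(x)} .
\]
Integrate, using \eqref{eq:tiling} and $p\le S/n$. This gives $\sup_m\int\Delta'_{m,S}\,d\mu\le3\e+o(1)$ as $S\to\infty$.
\end{proof}

By Lemma \ref{lem:orbit} and the finite entropy case of Theorem \ref{thm:Thouvenot}, $f'$ is relatively Bernoulli over $g'$. Thus there is a finite partition $\mathcal Q$ of $X\times N$ such that, given $x$, the two-sided $\mathcal Q$-name of $(x,y)$ under $f'$ determines $y$ and is i.i.d.\ with a law that does not depend on $x$. The $\mathcal Q$-name under $f$ is obtained from it by a permutation of $\Z$ depending only on $x$, so it has the same properties. Sending $(x,y)$ to $x$ together with this name is an isomorphism over $g$ from $f$ to $g\times\sigma$. \qed

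\end{document}
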